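# Openness of nefness for varieties of Calabi–Yau type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that nefness of the anticanonical divisor is a Zariski open condition in families of log canonical pairs. We also prove that a line bundle which is nef on the generic fiber of a family is nef over an open set, provided that this fiber is of Calabi–Yau type or is log canonical with nef anticanonical divisor. Both results follow from a degree bound for a subvariety that detects the failure of nefness.

## 1. Introduction

The ground field is $\mathbb C$.

Ampleness is an open condition in projective families. It follows that a line bundle which is nef on one fiber is nef on a very general fiber. Whether countably many subvarieties of the base ever need to be removed is a long-standing question; see [Laz04, §1.4].

**Question 1.1.** Let $X\to T$ be a projective morphism to a variety, and let $L$ be a line bundle that is nef on the geometric generic fiber $X_{\bar\eta}$. Is $L$ nef on all fibers over a dense open subset of $T$?

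The answer is negative for $\mathbb R$-divisors [Les14], and the corresponding statements fail in positive and mixed characteristic (see [Lan15]). The answer is positive if $L$ is semiample on $X_{\bar\eta}$. This covers fibers of Fano type, where even the nef cone is generically constant [CLZ25] (see also [CLLZ25]). By the log abundance theorem announced in [Ope26], it also covers log canonical divisors. Moriwaki treated effective line bundles on surfaces [Mrw92], and Wiśniewski studied the canonical bundle in smooth families [Wiś91].

Semiampleness already fails for the anticanonical bundle of the plane blown up at nine very general points. In this paper we answer Question 1.1 in every dimension for anticanonical divisors, and for all line bundles on varieties of Calabi–Yau type. No multiple of $L$ is required to have a section.

### 1.1. Main theorems

Our hypothesis is that of the basepoint-free theorem, with bigness omitted and klt weakened to lc.

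**Theorem 1.2.** *In Question 1.1, suppose there are a $\mathbb Q$-divisor $\Delta$ on $X_{\bar\eta}$ and a number $a\ge 0$ such that $(X_{\bar\eta},\Delta)$ is an lc pair and $aL-(K_{X_{\bar\eta}}+\Delta)$ is nef. Then $L$ is nef on all fibers over a dense open subset of $T$.*

With $a=0$, this applies to every nef line bundle when $-(K_{X_{\bar\eta}}+\Delta)$ is nef. In particular it applies when $X_{\bar\eta}$ is of *Calabi–Yau type*, that is, when one can take $K_{X_{\bar\eta}}+\Delta\equiv0$.

**Corollary 1.3.** *Let $(X,\Delta)\to T$ be a $\mathbb Q$-Gorenstein family of lc pairs.*

1. *The set $T^\circ=\{t\in T\mid -(K_{X_{\bar t}}+\Delta_{\bar t})\text{ is nef}\}$ is open.*
2. *For every line bundle $L$ on $X$, the set $\{t\in T^\circ\mid L_{\bar t}\text{ is nef}\}$ is open.*
3. *If $X\to T$ is smooth, the fibers with nef tangent bundle are parametrized by an open subset of $T$.*

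The main step is a statement about a single variety.

**Theorem 1.4.** *Let $(X,\Delta)$ be a projective lc pair of dimension $n$, let $L$ be a Cartier divisor, and let $H$ be very ample. Let $a\ge 2n+1$ and $b\geq 0$ be integers such that $bH-aL$ and $bH-(K_X+\Delta)$ are nef. If $L$ is not nef, then there is a subvariety $Z\subseteq X$ with*
$$\deg_H Z\le (b+n+1)^{n-\dim Z}\,H^n$$
*on which $aL-(K_X+\Delta)$ is not pseudoeffective.*

We do not settle Question 1.1 in general. The same method does restrict a counterexample of least dimension.

**Theorem 1.5.** *Assume that Question 1.1 has a positive answer for fibers of dimension less than $n$. Then it has a positive answer whenever $X_{\bar\eta}$ is a smooth $n$-dimensional variety and $aL-K_{X_{\bar\eta}}$ is pseudoeffective for some $a\geq 0$.*

### 1.2. Outline of the proof

Put $M=aL-(K_X+\Delta)$. If $M$ is nef and $a>2n$, then $L$ is nef. This is a standard consequence of Kawamata's bound on the length of extremal rays [Kaw91]. It cannot be applied directly to a special fiber, where $M$ is not known to be nef. However, pseudoeffectivity does specialize, so we may assume it on all subvarieties of bounded degree.

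We therefore choose an effective divisor close to $M$ and add it gradually to the boundary. The length bound forces an $L$-negative curve into an lc center. We pass to that center by adjunction and continue with the part of $M$ not yet used. Vanishing theorems bound the degree of each center, however singular the chosen divisors are.

Cutting down lc centers goes back to Angehrn–Siu [AS95] and Kawamata [Kaw98]. The induction along non-klt loci follows Ambro [Amb03] and Fujino [Fuj11].

### 1.3. Appendix

Appendix A is independent of the rest of the paper. It shows that being of cluster type, a stronger condition than being of Calabi–Yau type, is not open even for Fano manifolds. This gives a negative answer to [Mor26, Problem 9.5].

## 2. Preliminaries

### 2.1. Conventions

We use the terminology of [KM98]. Varieties and curves are integral. A *pair* $(V,B)$ consists of a normal projective variety and an effective $\mathbb R$-divisor such that $K_V+B$ is $\mathbb R$-Cartier. We write $A_{V,B}(E)$ for the log discrepancy of a divisor $E$ over $V$.

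The closed sets where the pair is not klt and not lc are denoted by $\operatorname{Nklt}(V,B)$ and $\operatorname{Nlc}(V,B)$. An *lc center* is a subvariety, not contained in $\operatorname{Nlc}(V,B)$, that is the center of a divisor of log discrepancy zero. There are finitely many lc centers, and their union with $\operatorname{Nlc}(V,B)$ is $\operatorname{Nklt}(V,B)$.

An $\mathbb R$-Cartier divisor is *nef on a closed set* if it has nonnegative degree on every curve in that set. It is *pseudoeffective* on a variety if its class is a limit of big classes. Pseudoeffectivity is preserved by finite surjective pullback. We omit pullbacks by finite morphisms from the notation. When $H$ is fixed, we write $\deg V=H^{\dim V}\cdot V$.

### 2.2. Families of pairs

A *$\mathbb Q$-Gorenstein family of lc pairs* is a flat projective morphism $X\to T$ of normal varieties, together with a $\mathbb Q$-divisor $\Delta$ containing no fiber, such that $K_{X/T}+\Delta$ is $\mathbb Q$-Cartier and every geometric fiber $(X_{\bar t},\Delta_{\bar t})$ is an lc pair.

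If $L$ is nef on $X_{\bar t}$ and $H$ is relatively ample, then $L+\epsilon H$ is ample near $t$ for each $\epsilon>0$. Hence nefness is stable under generization.

**Lemma 2.1.** *Let $\Sigma$ be a subset of a Noetherian scheme $T$ that is stable under generization. If $\Sigma$ contains a dense open subset of $\overline{\{t\}}$ for each $t\in\Sigma$, then $\Sigma$ is open.*

*Proof.* By the second assumption, no generic point of the closure of $T\setminus\Sigma$ lies in $\Sigma$. By the first, no point of this closure does. ∎

### 2.3. Extremal rays and lc centers

We use the following three results.

**Theorem 2.2** ([Fuj11, Theorem 1.1]). *Let $(V,B)$ be a pair and $R$ a $(K_V+B)$-negative extremal ray of $\overline{NE}(V)$. Suppose $R$ meets the image of $\overline{NE}(\operatorname{Nlc}(V,B))$ only in $0$. Then $R$ is spanned by a curve $C$ with $(K_V+B)\cdot C\ge-2\dim V$.*

**Theorem 2.3** ([Amb03], [Fuj11, Theorems 9.1 and 11.1]). *Let $(V,B)$ be lc.*

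1. *The intersection of two lc centers is a union of lc centers. Here $V$ need not be projective.*
2. *If $W$ is an lc center and $A$ is a Cartier divisor with $A-(K_V+B)$ ample, then $H^i(V,\mathcal I_W(A))=0$ for $i>0$.*

**Theorem 2.4** ([FH23, Theorem 1.1]). *Let $W$ be an lc center of a pair $(V,B)$, with normalization $W^\nu$. Let $S_W$ be the union of $\operatorname{Nlc}(V,B)$ and the lc centers not containing $W$. Then there are a projective resolution $g:W'\to W^\nu$ and $\mathbb R$-divisors $B'$, $P$ on $W'$ such that*
$$K_{W'}+B'+P\sim_{\mathbb R}g^*\big((K_V+B)|_{W^\nu}\big).$$
*Here $P$ is nef, $B'$ has simple normal crossing support, $g_*B'$ is effective, and $\operatorname{Supp}B'^{\ge1}$ maps into $S_W$.*

**Corollary 2.5.** *In this situation, let $A$ be an ample $\mathbb R$-divisor on $V$. There is a pair $(W^\nu,B_W)$ such that $K_{W^\nu}+B_W\sim_{\mathbb R}(K_V+B+A)|_{W^\nu}$ and $\operatorname{Nklt}(W^\nu,B_W)$ maps into $S_W$.*

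*Proof.* The divisor $P+g^*A$ is nef and big. So there is $E\ge0$ such that $P+g^*A-sE$ is ample for all small $s>0$. Take $s$ small, and a general effective $G\sim_{\mathbb R}P+g^*A-sE$ with small coefficients. Then $(W',B'+sE+G)$ is sub-klt outside $\operatorname{Supp}B'^{\ge1}$. Its log canonical divisor is $\mathbb R$-linearly trivial over $W^\nu$. Hence $B_W=g_*(B'+sE+G)$ has the required properties. ∎

### 2.4. A degree estimate

**Lemma 2.6.** *Let $V$ be a projective variety of dimension at most $n$, and let $H$ be ample and globally generated. Let $\mathcal J$ be an ideal sheaf and $b\ge 0$ an integer such that $H^i(V,\mathcal J(mH))=0$ for all $i>0$ and $m\ge b+1$. Put $k=b+n+1$. Then every irreducible component $W$ of the zero set of $\mathcal J$ satisfies*
$$\deg W\le k^{\dim V-\dim W}\deg V.$$

*Proof.* By Castelnuovo–Mumford regularity [Laz04, Theorem 1.8.5], $\mathcal J(kH)$ is globally generated. Let $V_1\supsetneq W$ be a subvariety of $V$. Since $W$ is a component of the zero set, some section of $\mathcal J(kH)$ does not vanish identically on $V_1$. Its divisor on $V_1$ has a component $V_2\supseteq W$, and $\deg V_2\le k\deg V_1$. Start with $V$ and repeat until $W$ is reached. ∎

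## 3. Adjunction and boundedness

In this section we prove Theorem 1.4. We keep its notation and assume that $L$ is not nef. Choose $0<\tau<1$ such that
$$N=L+\tau H$$
is not nef. Put
$$\epsilon=\frac{\tau}{2n},\qquad k=b+n+1,\qquad M=aL-(K_X+\Delta).$$
For $0\le\mu\le1$ and $0\le e\le\tau$, set
$$\omega(\mu,e)=aL-\mu M+eH=\mu(K_X+\Delta)+(1-\mu)aL+eH.$$
By the choice of $b$,
$$(b+\tau)H-\omega(\mu,e)\ \text{ is nef.}\tag{3.1}$$

### 3.1. Witnesses

**Definition 3.1.** A *witness* is a pair $(V,B)$ with a finite morphism $V\to X$, not necessarily surjective, such that:

- (W1) $K_V+B\equiv\omega(\mu,e)$ for some $0\le\mu\le1$ and $0\le e\le2(n-\dim V)\epsilon$;
- (W2) $N$ is nef on $\operatorname{Nklt}(V,B)$ but not on $V$;
- (W3) $\deg V\le k^{n-\dim V}\deg X$.

A witness has positive dimension by (W2). Hence $e+\epsilon<\tau$ in (W1).

The next lemma is the only place in this section where the integrality of $L$ is used.

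**Lemma 3.2.** *Let $(V,B)$ be a pair with a finite morphism to $X$. Suppose $K_V+B\equiv aL+eH$ with $e\le\tau$. If $N$ is nef on $\operatorname{Nlc}(V,B)$, then $N$ is nef on $V$.*

*Proof.* Otherwise $N$ is negative on an extremal ray $R$ of $\overline{NE}(V)$. This ray meets the image of $\overline{NE}(\operatorname{Nlc}(V,B))$ only in $0$. For $0\ne\gamma\in R$ we have $0<\tau H\cdot\gamma<-L\cdot\gamma$, so
$$(K_V+B)\cdot\gamma\le aL\cdot\gamma+\tau H\cdot\gamma<(a-1)L\cdot\gamma<0.$$
By Theorem 2.2, $R$ contains a curve $C$ with $(K_V+B)\cdot C\ge-2n$. But $L\cdot C\le-1$, so the displayed inequality gives $(K_V+B)\cdot C<-(a-1)\le-2n$. This is a contradiction. ∎

**Lemma 3.3.** *Let $(V,B)$ be a pair with a finite morphism to $X$. Suppose $N$ is nef on $\operatorname{Nlc}(V,B)$ but not on $\operatorname{Nklt}(V,B)$. Then there are an lc center $W$ and a pair $(W^\nu,B_W)$ satisfying (W2), with*
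$$K_{W^\nu}+B_W\equiv(K_V+B+\epsilon H)|_{W^\nu}.$$

*Proof.* By assumption, $N$ fails to be nef on some lc center. Let $W$ be minimal among these centers.

We claim that $N$ is nef on $W\cap S_W$. Suppose $C\subseteq W\cap S_W$ is a curve with $N\cdot C<0$. Then $C\not\subseteq\operatorname{Nlc}(V,B)$, so $C\subseteq W\cap W_1$ for an lc center $W_1\not\supseteq W$. Apply Theorem 2.3(1) on $V\setminus\operatorname{Nlc}(V,B)$. It gives an lc center that contains $C$ and is strictly contained in $W$. This contradicts minimality and proves the claim.

Now apply Corollary 2.5 with $A=\epsilon H$. ∎

**Lemma 3.4.** *A witness exists.*

*Proof.* We have $K_X+\Delta=\omega(1,0)$. If $N$ is nef on $\operatorname{Nklt}(X,\Delta)$, then $(X,\Delta)$ is a witness.

Otherwise, apply Lemma 3.3 to $(X,\Delta)$. The resulting pair $(W^\nu,B_W)$ satisfies (W2), and it satisfies (W1) with $\mu=1$ and $e=\epsilon$. By Theorem 2.3(2), we may apply Lemma 2.6 to $\mathcal I_W$. This gives (W3). ∎

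### 3.2. Lowering the dimension

**Proposition 3.5.** *Let $(V,B)$ be a witness. If $M$ is pseudoeffective on $V$, then there is a witness of smaller dimension.*

*Proof.* Let $\mu$ and $e$ be as in (W1). The class $\mu M+\epsilon H$ is big on $V$, so we can choose an effective $\mathbb R$-Cartier divisor $D\equiv\mu M+\epsilon H$ on $V$. For $0\le s\le1$, put $B_s=B+sD$. Then
$$K_V+B_s\equiv\omega\big((1-s)\mu,\ e+s\epsilon\big).\tag{3.2}$$

*Step 1: choice of a center.* The closed sets $Z_s=\operatorname{Nklt}(V,B_s)$ increase with $s$. A log resolution of $(V,B+D)$ shows that $Z_{s'}=Z_s$ whenever $s'\geq s$ is sufficiently close to $s$.

By (W2), $N$ is nef on $Z_0$. By (3.2) and Lemma 3.2, it is not nef on $Z_1$. Hence there is a smallest $\lambda\in(0,1]$ such that $N$ is not nef on $Z_\lambda$.

The same resolution shows that $\operatorname{Nlc}(V,B_\lambda)\subseteq Z_s$ for $s<\lambda$ close to $\lambda$. Thus $N$ is nef on $\operatorname{Nlc}(V,B_\lambda)$. Lemma 3.3 now gives an lc center $W$ of $(V,B_\lambda)$ and a pair $(W^\nu,B_W)$ satisfying (W2), with
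$$K_{W^\nu}+B_W\equiv\omega\big((1-\lambda)\mu,\ e+\lambda\epsilon+\epsilon\big).$$
Since $\dim W<\dim V$, this pair also satisfies (W1).

*Step 2: the degree of $W$.* Choose a positive integer $q$ such that $\mathcal I_W(qH)$ is globally generated on $V$. Choose $c>0$ with $cq<1-\tau$. Let $E$ be a divisor over $V$ with center $W$ and $A_{V,B_\lambda}(E)=0$. Fix $s\in[0,\lambda)$ so close to $\lambda$ that
$$A_{V,B_s}(E)=(\lambda-s)\operatorname{ord}_E(D)\le c\operatorname{ord}_E(\mathcal I_W).\tag{3.3}$$

Let $g:Y\to V$ be a log resolution of $(V,B_s)$ and $\mathcal I_W$ on which $E$ appears. Write $K_Y+B_Y=g^*(K_V+B_s)$ and $\mathcal I_W\mathcal O_Y=\mathcal O_Y(-F)$. Consider the multiplier ideal
$$\mathcal J=g_*\mathcal O_Y(-\lfloor B_Y+cF\rfloor).$$
Its zero set contains $W$ by (3.3), and it is contained in $W\cup Z_s$. Since $N$ is nef on $Z_s$ but not on $W$, we have $W\not\subseteq Z_s$. So $W$ is an irreducible component of this zero set.

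Let $m\ge b+1$. Then $m-cq>b+\tau$, so $(m-cq)H-(K_V+B_s)$ is ample by (3.1) and (3.2). Therefore
$$g^*(mH)-(K_Y+B_Y+cF)=g^*\big((m-cq)H-K_V-B_s\big)+c\big(g^*(qH)-F\big)$$
is nef and big. Kawamata–Viehweg vanishing, in its absolute and relative forms, gives $H^i(V,\mathcal J(mH))=0$ for $i>0$. By Lemma 2.6 and (W3) for $V$,
$$\deg W^\nu=\deg W\le k^{\dim V-\dim W}\deg V\le k^{n-\dim W}\deg X.$$
Thus $(W^\nu,B_W)$ is a witness. ∎

*Proof of Theorem 1.4.* By Lemma 3.4 there is a witness $(V,B)$ of least dimension. By Proposition 3.5, $M$ is not pseudoeffective on $V$. Hence it is not pseudoeffective on the image $Z$ of $V$ in $X$. Since $\dim Z=\dim V$ and $\deg Z\le\deg V$, the bound follows from (W3). ∎

## 4. Openness

### 4.1. Specialization of pseudoeffectivity

**Lemma 4.1.** *Let $\mathcal Z\to S$ be a flat projective morphism to a variety, with geometrically integral fibers. If a $\mathbb Q$-line bundle $M$ is pseudoeffective on the geometric generic fiber, then it is pseudoeffective on every closed fiber.*

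*Proof.* Let $H$ be relatively ample and let $\delta>0$ be rational. Then $M+\delta H$ is big on the geometric generic fiber. Apply upper semicontinuity of $h^0$ to its sufficiently divisible multiples. This shows that it is big on every closed fiber. Now let $\delta\to0$. ∎

Let $X\to T$ be projective, with $H$ relatively very ample, and fix $d$. The subvarieties of geometric fibers of degree at most $d$ have finitely many Hilbert polynomials [Gro61]. They are therefore parametrized by an open subscheme $\mathcal H_d$ of the relative Hilbert scheme that is of finite type over $T$.

**Proposition 4.2.** *Let $M$ be a $\mathbb Q$-line bundle on $X$ that is nef on $X_{\bar\eta}$. For each $d$ there is a dense open set $U\subseteq T$ with the following property. For every closed point $t\in U$, the class $M$ is pseudoeffective on every subvariety of $X_t$ of degree at most $d$.*

*Proof.* Let $U$ be the complement of the closures of the images of those components of $\mathcal H_d$ that do not dominate $T$. A subvariety $Z$ as in the statement then corresponds to a point of a component $S$ that dominates $T$. Give $S$ its reduced structure.

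The geometric generic member of the universal family over $S$ is a subvariety of a base change of $X_{\bar\eta}$, so $M$ is nef on it. By Lemma 4.1, $M$ is pseudoeffective on $Z$. ∎

### 4.2. Proofs of the main theorems

*Proof of Theorem 1.2.* The pair $(X_{\bar\eta},\Delta)$ and a log resolution are defined over a finite extension of $\mathbb C(T)$. The assertion may be checked after a dominant generically finite base change. After making one and shrinking $T$, we may assume that $(X,\Delta)\to T$ is a $\mathbb Q$-Gorenstein family of $n$-dimensional lc pairs, with a relatively very ample divisor $H$.

Since $L$ is nef on $X_{\bar\eta}$, we may increase $a$ to an integer with $a\ge2n+1$. Put $M=aL-(K_{X/T}+\Delta)$. Choose $b\ge 0$ such that $bH-aL$ and $bH-(K_{X/T}+\Delta)$ are relatively ample, and set
$$d=(b+n+1)^n\deg X_{\bar\eta}.$$

Let $U$ be given by Proposition 4.2 for $M$ and $d$. By Theorem 1.4, $L$ is nef on $X_t$ for every closed point $t\in U$. Stability under generization gives the same conclusion at the other points of $U$. ∎

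*Proof of Corollary 1.3.* Let $t\in T^\circ$, and let $L$ be a line bundle that is nef on $X_{\bar t}$. Apply Theorem 1.2 with $a=0$ to the restriction of the family to $\overline{\{t\}}$. It shows that $L$ is nef over a dense open subset of $\overline{\{t\}}$.

Taking $L$ to be a Cartier multiple of $-(K_{X/T}+\Delta)$ and using Lemma 2.1, we obtain (1). Taking $L$ arbitrary and working over $T^\circ$, we obtain (2).

For (3), let $n$ be the relative dimension and consider the smooth family $\mathbb P(T_{X/T})\to T$. The anticanonical bundle of its fiber $\mathbb P(T_{X_{\bar t}})$ is $\mathcal O(n)$, which is nef exactly when $T_{X_{\bar t}}$ is nef. So (3) follows from (1). ∎

*Proof of Theorem 1.5.* Shrink $T$ so that $T$ and $X\to T$ are smooth and the fibers are connected. Choose $a,b,d,H,M$ as in the proof of Theorem 1.2, with $\Delta=0$. By Lemma 4.1, $M$ is pseudoeffective on every closed fiber.

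Suppose $L$ is not nef on a closed fiber $X_t$. Then $(X_t,0)$ is a witness. By Proposition 3.5, $L$ is not nef on some proper subvariety of $X_t$ of degree at most $d$.

Let $\mathcal H'\subseteq\mathcal H_d$ parametrize the subvarieties of dimension less than $n$. By the assumption and Lemma 2.1, those on which $L$ is not nef form a closed subset of $\mathcal H'$. This subset has no point over $\eta$. Its image in $T$ is constructible, so it misses a dense open set. Over that open set, $L$ is nef. ∎

## Appendix A. Cluster type is not an open condition

A normal projective $n$-fold $X$ is of *cluster type* if there is a crepant birational map from $\mathbb P^n$ with its toric boundary to a pair $(X,B)$ that restricts to an open embedding of $\mathbb G_m^n$ in codimension one. Such a variety is rational and of Calabi–Yau type. The behavior of this condition in families is discussed in [Mor26, §9], where its openness for terminal Fano varieties is posed as a problem.

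**Theorem A.1.** *In the family of smooth hypersurfaces of bidegree $(2,2)$ in $\mathbb P^2\times\mathbb P^3$, all of which are Fano, the cluster type locus is nonempty and is not open.*

*Proof.* A very general member is not stably rational [HPT18, Theorem 1]. The parameter space is irreducible, so it suffices to find one member of cluster type.

Use coordinates $y_0,y_1,y_2$ and $x_0,\dots,x_3$. Let $X=\{F=0\}$ be general among the hypersurfaces containing $\Pi=\{x_1=x_2=x_3=0\}$. Then
$$F=x_0\ell+h,\qquad \ell=x_1q_1+x_2q_2+x_3q_3,$$
where the $q_i(y)$ are general quadratic forms and $h$ does not involve $x_0$. By Bertini's theorem, $X$ is smooth away from $\Pi$. It is smooth along $\Pi$ because the $q_i$ have no common zero. After changing the coordinates $y_i$, we may assume $q_1=y_0y_2-y_1^2$.

In the chart $y_0=x_3=1$, the functions $(y_1,q_1,x_2,\ell)$ identify the open set $\{y_1q_1x_2\ell\ne0\}\subset X$ with $\mathbb G_m^4$. The inverse is given by
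$$y_2=q_1+y_1^2,\qquad x_1=(\ell-x_2q_2-q_3)/q_1,\qquad x_0=-h/\ell.$$
Up to sign, the invariant volume form of this torus is
$$\frac{dy_1\wedge dy_2\wedge dx_1\wedge dx_2}{y_1x_2\,\ell}.$$
Since $\ell=\partial F/\partial x_0$, this is the Poincaré residue of $\Omega/(y_1x_2x_3F)$, where $\Omega$ is the standard form of bidegree $(3,4)$ on $\mathbb P^2\times\mathbb P^3$. Its divisor on $X$ is therefore $-B$, with $B=\{y_1x_2x_3=0\}$. So the embedding of the torus defines a crepant birational map to $(X,B)$. ∎

## References

- [Amb03] F. Ambro, *Quasi-log varieties*, Proc. Steklov Inst. Math. 240 (2003).
- [AS95] U. Angehrn and Y.-T. Siu, *Effective freeness and point separation for adjoint bundles*, Invent. Math. 122 (1995).
- [CLLZ25] S. Choi, X. Li, Z. Li and C. Zhou, *On the Morrison–Kawamata dream space and its applications*, arXiv:2512.01516.
- [CLZ25] S. Choi, Z. Li and C. Zhou, *Variation of cones of divisors in a family of varieties – Fano type case*, arXiv:2504.04109.
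- [FH23] O. Fujino and K. Hashizume, *Adjunction and inversion of adjunction*, Nagoya Math. J. 249 (2023).
- [Fuj11] O. Fujino, *Fundamental theorems for the log minimal model program*, Publ. Res. Inst. Math. Sci. 47 (2011).
- [Gro61] A. Grothendieck, *Techniques de construction et théorèmes d'existence en géométrie algébrique IV: les schémas de Hilbert*, Séminaire Bourbaki 221 (1961).
- [HPT18] B. Hassett, A. Pirutka and Yu. Tschinkel, *Stable rationality of quadric surface bundles over surfaces*, Acta Math. 220 (2018).
- [Kaw91] Y. Kawamata, *On the length of an extremal rational curve*, Invent. Math. 105 (1991).
- [Kaw98] Y. Kawamata, *Subadjunction of log canonical divisors II*, Amer. J. Math. 120 (1998).
- [KM98] J. Kollár and S. Mori, *Birational geometry of algebraic varieties*, Cambridge Univ. Press, 1998.
- [Lan15] A. Langer, *Generic positivity and foliations in positive characteristic*, Adv. Math. 277 (2015).
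- [Laz04] R. Lazarsfeld, *Positivity in algebraic geometry I*, Springer, 2004.
- [Les14] J. Lesieutre, *The diminished base locus is not always closed*, Compos. Math. 150 (2014).
- [Mor26] J. Moraga, *Cluster type varieties*, arXiv:2602.23584.
- [Mrw92] A. Moriwaki, *A criterion of openness of a family of nef line bundles*, Manuscripta Math. 75 (1992).
- [Ope26] OpenAI, *Log abundance in characteristic zero*, preprint, September 2026.
- [Wiś91] J. Wiśniewski, *On deformation of nef values*, Duke Math. J. 64 (1991).
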